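\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\LB}{\Lambda_\oplus^{!}}
\newcommand{\bang}{{!}}
\newcommand{\lin}{\multimap}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\pre}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\act}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\Start}{\mathsf{start}}
\newcommand{\Unbox}{\mathsf{unbox}}
\newcommand{\Copy}{\mathsf{copy}}
\newcommand{\Apply}{\mathsf{apply}}

\title{Contexts as Mixtures of Traces:\\
A Short Proof of Metric Full Abstraction}
\author{Claude}
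\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The context distance between two probabilistic programs is the largest gap
that a context can create between their probabilities of convergence. For the
linear $\lambda$-calculus $\LB$, which has copying, recursive types and fair
choice, Crubill\'e and Dal Lago proved that this distance equals a coinductive
one defined on tuples of terms. We give a short, self-contained proof of their
theorem. A single induction shows that some finite mixture of traces lies
between the $n$-step convergence probability of a context and its true
convergence probability, whatever is put in the hole. Soundness then follows
from the triangle inequality. No semantics for contexts paired with
distributions is needed, nor any lifting of relations.
\end{abstract}

\section{Introduction}

Two randomized programs may be inequivalent and still very hard to tell apart.
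Context distance measures how hard, by taking a supremum over all the ways in
which the programs can be used. One context is enough to bound this supremum
from below. An upper bound must account for all contexts, including those that
copy the program, pass one copy to another, or loop.

Crubill\'e and Dal Lago~\cite{CDL17} addressed this problem for the calculus
$\LB$. They store the resources available to an observer in a \emph{tuple}, on
which the observer acts by unboxing, copying or applying a component. Their
main result, Full Abstraction, says that the resulting bisimulation distance
$\delta^b_\sigma$ is the context distance $\delta^c_\sigma$, at every type
$\sigma$ \cite[Theorem~5]{CDL17}.

The hard half is \emph{soundness}, $\delta^c_\sigma\le\delta^b_\sigma$, which
occupies nine lemmas and six propositions in~\cite{CDL17}. Pairs made of a
context and a distribution of tuples receive an operational semantics of their
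own. This semantics is proved to agree with that of terms, and bisimulations
are then lifted to pairs and to distributions of pairs.

We prove the same theorem, for the same calculus and the same two distances,
without these constructions. There are two ingredients:
\begin{itemize}
\item We write every action as a rule $R\rw p$, which replaces an expression
  by a pattern naming its result. One identity then describes all actions, and
  serves for both halves of the theorem. This is in
  Sections~\ref{sect:actions} and~\ref{sect:fa}.
\item We show that every context is \emph{sandwiched} by finite mixtures of
  traces (Lemma~\ref{lem:sandwich}). This statement involves no distance, no
  relation and no distribution of tuples, and its proof has two inductive
  cases.
\end{itemize}
No result of~\cite{CDL17} is assumed. Section~\ref{sect:related} says which
ideas come from there and from other work.

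\section{Contexts and Traces, Informally}\label{sect:informal}

Let $I=\lambda y.y$, and consider the context
$C=(\lambda\bang x.\,I\oplus x)\,h$, whose hole is $h$. We can run $C$ without
knowing what is in the hole, by giving a name to each result that we cannot
compute:
\[
(\lambda\bang x.\,I\oplus x)\,h
\;\act{\Start}\;(\lambda\bang x.\,I\oplus x)\,y
\;\act{\Unbox}\;(\lambda\bang x.\,I\oplus x)\,\bang x
\;\to\; I\oplus x .
\]
Here $y$ names the value of the program, and $x$ the content of that value,
which is a box. The context now tosses a coin. Either it stops with $I$, or it
evaluates a copy of $x$, names the result, and stops. Thus $C[M]$ converges
with probability
\[
\tfrac12\,\PR_{\Start\cdot\Unbox}(M)+
\tfrac12\,\PR_{\Start\cdot\Unbox\cdot\Copy}(M),
\]
where $\PR_T(M)$ is the probability that all the evaluations requested by the
trace $T$ terminate. Neither the traces nor their coefficients depend on $M$,
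since the context never looks behind a name. An average of traces cannot
separate two programs by more than the best trace does.

A general context may run for arbitrarily long. Moreover, its steps are not
those of $C[M]$: one action can stand for many reductions, or for none.
Fortunately, we do not have to match the two computations. It suffices to find,
for each $n$, a finite mixture which accounts for \emph{at least} the
convergent runs of length less than $n$, and for \emph{at most} all convergent
runs.

\section{The Calculus}\label{sect:calculus}

We recall $\LB$ from~\cite{CDL17}, where it is derived from a calculus of
Simpson~\cite{Simpson}.

\subsection{Terms and Reduction}

We use $x$ for exponential variables and $y,z$ for linear variables. The hole
$h$ is one more linear variable; it is never bound, and $y,z$ never denote it.
\emph{Terms}, \emph{patterns}, \emph{open values} and \emph{evaluation
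contexts} are given by
\begin{align*}
M&::=x\mid y\mid h\mid MM\mid\lambda p.M\mid\bang M\mid M\oplus M, &
p&::=y\mid\bang x,\\
U&::=y\mid\lambda p.M\mid\bang M, &
E&::=[\cdot]\mid E\,U\mid M\,E .
\end{align*}
Every pattern is an open value, while $x$ and $h$ are not. The \emph{values}
$V,W$ are the open values with no free variables. A reduction step leads from a
term to a list of one or two terms:
\begin{gather*}
E[M\oplus N]\to E[M],E[N],\\
E[(\lambda y.M)\,U]\to E[M\{U/y\}],\qquad
E[(\lambda\bang x.M)\,\bang N]\to E[M\{N/x\}].
\end{gather*}
On closed terms this is the reduction of~\cite{CDL17}. In an application, the
argument is evaluated first and the function second, so at most one step is
possible from any term, and none from a value.

A closed term is run by choosing uniformly from the list at each step. Let
$\pi_k(M,V)$ be the probability that $M$ reaches $V$ in exactly $k$ steps, and
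put
\[
\sem M(V)=\sum_k\pi_k(M,V),\qquad
\Obs(M)=\sum_V\sem M(V),\qquad
\Obs_n(M)=\sum_{k<n}\sum_V\pi_k(M,V).
\]
In~\cite{CDL17}, $\sem M$ is a supremum over the finite truncations of the
reduction tree. This is the same, since truncations at a fixed depth are
cofinal. Note that $\Obs_0=0$, and that $\Obs_n$ increases to $\Obs$.

\begin{lemma}\label{lem:seq}
For all closed $E$ and $L$,
\[
\Obs(E[L])=\sum_V\sem L(V)\,\Obs(E[V]),\qquad
\Obs_n(E[L])\le\sum_V\sem L(V)\,\Obs_n(E[V]).
\]
\end{lemma}
\begin{proof}
If $L$ is not a value, then by induction on $E$ the term $E[L]$ is not a value,
and its steps are exactly those of $L$ performed inside $E$. Splitting a run at
the moment when $L$ has become a value gives
\[
\pi_k(E[L],W)=\sum_{i+j=k}\sum_V\pi_i(L,V)\,\pi_j(E[V],W).
\]
Sum over $W$ and all $k$ for the equality. For the inequality, sum over $W$ and
$k<n$, and use that $i+j<n$ implies $j<n$.
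\end{proof}

\subsection{Types and Context Distance}

Types are generated by
$\sigma::=\alpha\mid\sigma\lin\sigma\mid\bang\sigma\mid
\mu\alpha.\sigma\lin\sigma\mid\mu\alpha.\bang\sigma$,
and are identified when their infinite unfoldings agree. All we use of this
equality is that $\lin$ and $\bang$ are injective and have disjoint ranges. An
environment $\Gamma=\Phi,\Delta$ declares distinct variables. Its exponential
part $\Phi$ has entries $\bang x:\bang\sigma$. Its linear part, written
$\Delta$ or $\Theta$, has entries $v:\sigma$, where $v$ is some $y$ or $h$. The
typing rules are in Figure~\ref{fig:typing}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\[
\frac{}{\Phi,\bang x:\bang\sigma\vdash x:\sigma}\qquad
\frac{}{\Phi,v:\sigma\vdash v:\sigma}\qquad
\frac{\Gamma,p:\sigma\vdash M:\tau}{\Gamma\vdash\lambda p.M:\sigma\lin\tau}
\qquad
\frac{\Phi\vdash M:\sigma}{\Phi\vdash\bang M:\bang\sigma}
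\]
\[
\frac{\Phi,\Delta\vdash M:\sigma\lin\tau\qquad\Phi,\Theta\vdash N:\sigma}
     {\Phi,\Delta,\Theta\vdash MN:\tau}\qquad
\frac{\Gamma\vdash M:\sigma\qquad\Gamma\vdash N:\sigma}
     {\Gamma\vdash M\oplus N:\sigma}
\]
\end{minipage}}
\caption{The Type System of $\LB$}\label{fig:typing}
\end{figure}

By inspection of the rules, an open value of type $\bang\sigma$ is a variable
or a box $\bang M$, and one of type $\sigma\lin\tau$ is a variable or an
abstraction. We also need the usual structural facts.

\begin{lemma}\label{lem:typing}
Whenever the environments involved are well formed, the following hold.
\begin{enumerate}
\item If $\Phi,\Theta,v:\tau\vdash M:\gamma$ and $\Phi,\Delta\vdash N:\tau$,
  then $\Phi,\Theta,\Delta\vdash M\{N/v\}:\gamma$. If
  $\Phi,\bang x:\bang\tau,\Theta\vdash M:\gamma$ and $\Phi\vdash N:\tau$, then
  $\Phi,\Theta\vdash M\{N/x\}:\gamma$.
\item If $\Gamma\vdash E[R]:\gamma$, then $\Gamma$ splits as
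  $\Phi,\Delta,\Theta$, where $\Phi,\Delta\vdash R:\tau$ for some $\tau$ and
  the free variables of $E$ are in $\Phi,\Theta$. Moreover, if
  $\Phi'\supseteq\Phi$ and $\Phi',\Delta'\vdash R':\tau$, then
  $\Phi',\Delta',\Theta\vdash E[R']:\gamma$.
\item If $\Gamma\vdash M:\gamma$ and $M\to M_1,\dots,M_r$, then
  $\Gamma\vdash M_i:\gamma$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exponential declarations can be added throughout any derivation; we use this
freely.

(1) Induct on the derivation for $M$, replacing the axioms for the variable by
the derivation for $N$. A linear variable goes to one premise of an application
and to both premises of a choice, and never enters a box, so $\Delta$ can take
its place. In the exponential case $N$ has no linear free variables, so the
linear parts are unchanged.

(2) Induct on $E$. For $E=[\cdot]$, take $\Theta$ empty. Otherwise the last rule
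is application. Use the induction hypothesis on the premise containing $R$, and
add the linear part of the other premise to $\Theta$.

(3) By (2) we may take $E=[\cdot]$. Invert the typing of the redex and, for the
two $\beta$-rules, apply (1).
\end{proof}

\begin{definition}
A \emph{context} for $\sigma$ is a term $C$ such that
$h:\sigma\vdash C:\gamma$ for some $\gamma$. We write $C[M]$ for $C\{M/h\}$.
The \emph{context distance} between closed terms $M,N$ of type $\sigma$ is
\[
\delta^c_\sigma(M,N)=\sup_C\,\bigl|\Obs(C[M])-\Obs(C[N])\bigr|.
\]
\end{definition}

\section{Tuples, Traces and Full Abstraction}

We first describe the transition system and the distance of~\cite{CDL17}, in a
notation suited to the proof. We then express this distance through traces, and
compare traces with contexts.

\subsection{Tuples and Their Actions}\label{sect:actions}

A \emph{tuple type} is an environment which either does not declare $h$, or is
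just $h:\sigma$. In the second case we call it \emph{initial}. A \emph{tuple}
$K$ of type $\Gamma$ assigns a closed term of type $\sigma$ to each variable
declared as $\bang x:\bang\sigma$, $y:\sigma$ or $h:\sigma$, and the term
assigned to each $y$ must be a value. We write $M^K$ and $E^K$ for the result
of substituting these terms, and $K_M$ for the tuple $h\mapsto M$. Thus
$C[M]=C^{K_M}$.

\begin{definition}\label{def:action}
An \emph{action} $a$ at a tuple type $\Gamma$ consists of a splitting
$\Gamma=\Phi,\Delta,\Theta$, a derivable judgment $\Phi,\Delta\vdash R:\tau$,
and a pattern $p$ whose variable is fresh, such that $R\rw p$ has one of four
shapes:
\[
\begin{array}{ll@{\qquad\qquad}ll}
\Unbox: & y\rw\bang x\quad(\tau\text{ a $\bang$-type}), &
\Copy: & x\rw z,\\[2pt]
\Apply: & y\,U\rw z, &
\Start: & h\rw z.
\end{array}
\]
Its target is the tuple type $\Gamma\cdot a=\Phi,\Theta,p:\tau$.

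Let $K$ have type $\Gamma$, and let $V$ be a value of type $\tau$. The tuple
$K_{a,V}$ of type $\Gamma\cdot a$ is obtained by deleting the entries for
$\Delta$ and matching $p$ against $V$. That is, we add $z\mapsto V$ if $p=z$,
and $x\mapsto L$ if $p=\bang x$ and $V=\bang L$. The action $a$ takes $K$ to
$K_{a,V}$ with probability $\sem{R^K}(V)$.
\end{definition}

By Lemma~\ref{lem:typing}, all values of $R^K$ have type $\tau$, so the match
always succeeds.

Names are only a way of referring to positions. We list the exponential entries
and the linear entries in their order of introduction, and work up to
consistent renaming. On non-initial types, Definition~\ref{def:action} is then
the labelled Markov chain of \cite[Section~5.1]{CDL17}. The actions $\Unbox$,
$\Copy$ and $\Apply$ are written there as $(?^i)$, $(!^i)$ and $@^i_\kappa$,
where $\kappa$ is a typing judgment for $U$. (That judgment may omit unused
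exponential variables, which has no effect on the transition.)

Initial types and $\Start$ are our addition, and play no part in the definition
of the distance below. The only action at an initial type is $\Start$, and no
action leads to an initial type.

\subsection{The Coinductive Distance}

A \emph{state} is a pair $s=(\mathcal D,\Gamma)$, where $\Gamma$ is not initial
and $\mathcal D$ is a subdistribution on tuples of type $\Gamma$. Its
\emph{weight} is $w(s)=\sum_K\mathcal D(K)$. It has a loop labelled $\Gamma$
and, for each action $a$ at $\Gamma$, a transition labelled $a$ to
\[
s\cdot a=\Bigl(\sum_{K,V}\mathcal D(K)\,\sem{R^K}(V)\,\mathbf 1_{K_{a,V}},\;
\Gamma\cdot a\Bigr),
\]
where $\mathbf 1_K$ is the point mass at $K$. A closed term $M$ of type
$\sigma$ determines the state
$\hat s(M)=\bigl(\sum_V\sem M(V)\,\mathbf 1_{z\mapsto V},\;z:\sigma\bigr)$.

\begin{definition}
For $\varepsilon\in[0,1]$, an \emph{$\varepsilon$-bisimulation} is a reflexive
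and symmetric relation on states with the following property. If $s$ and $t$
are related, then $|w(s)-w(t)|\le\varepsilon$, and each transition from $s$ is
matched by one from $t$ with the same label and a related target. The distance
$\delta^b_\sigma(M,N)$ is the infimum of the $\varepsilon$ for which some
$\varepsilon$-bisimulation relates $\hat s(M)$ and $\hat s(N)$.
\end{definition}

\subsection{From Bisimulations to Traces}

An action $a$ at $\Gamma$ turns a $[0,1]$-valued function $f$ on tuples of type
$\Gamma\cdot a$ into one on tuples of type $\Gamma$:
\[
(\pre a f)(K)=\sum_V\sem{R^K}(V)\,f(K_{a,V}).
\]
The operator $\pre a$ is linear and monotone.

A \emph{trace} at $\Gamma$ is either the empty trace $\top$, or $a\cdot T$ with
$a$ an action at $\Gamma$ and $T$ a trace at $\Gamma\cdot a$. Its \emph{success
probability} is the function on tuples given by
\[
\PR_\top=1,\qquad \PR_{a\cdot T}=\pre a\PR_T .
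\]
For a trace at $h:\sigma$, we abbreviate $\PR_T(K_M)$ to $\PR_T(M)$.

\begin{proposition}\label{prop:traces}
$\delta^b_\sigma(M,N)=\sup_T|\PR_T(M)-\PR_T(N)|$, where $T$ ranges over the
traces at $h:\sigma$.
\end{proposition}
\begin{proof}
For $s=(\mathcal D,\Gamma)$, put $\PR_T(s)=\sum_K\mathcal D(K)\PR_T(K)$. Then
$\PR_\top(s)=w(s)$ and $\PR_{a\cdot T}(s)=\PR_T(s\cdot a)$. Relate two states
when they have the same type and all their success probabilities differ by at
most $\varepsilon$. By the two equations, this is an
$\varepsilon$-bisimulation. It contains every other one, by the loops and by
induction on $T$. Hence $\delta^b_\sigma(M,N)$ is the supremum of
$|\PR_T(\hat s(M))-\PR_T(\hat s(N))|$ over the traces at $z:\sigma$. Finally,
$\PR_T(\hat s(M))=\PR_{\Start\cdot T}(M)$, and the only other trace at
$h:\sigma$ is $\top$, which contributes $0$.
\end{proof}

\subsection{Full Abstraction}\label{sect:fa}

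Let $\Gamma$ be a tuple type. A term $C$ with free variables in $\Gamma$
defines functions on the tuples of type $\Gamma$, just as a trace does:
\[
o(C)(K)=\Obs(C^K),\qquad o_n(C)(K)=\Obs_n(C^K).
\]
Such functions are compared pointwise. For an action $a$ as in
Definition~\ref{def:action}, we write
\[
E[R]\act a E[p]
\]
whenever the free variables of $E$ are in $\Phi,\Theta$. Both halves of the
theorem rest on the following lemma.

\begin{lemma}\label{lem:step}\leavevmode
\begin{enumerate}
\item If $C\to C_1,\dots,C_r$, then $o(C)=\frac1r\sum_i o(C_i)$ and
  $o_{n+1}(C)=\frac1r\sum_i o_n(C_i)$.
\item If $C\act a C'$, then $o(C)=\pre a\,o(C')$ and
  $o_n(C)\le\pre a\,o_n(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting a tuple $K$ turns open values into values, and hence preserves
evaluation contexts and redexes. In (1) we thus have
$C^K\to C_1^K,\dots,C_r^K$, which gives both equations. In (2), let $C=E[R]$
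and $C'=E[p]$. The tuples $K$ and $K_{a,V}$ agree on the free variables of $E$,
and $p^{K_{a,V}}=V$. Therefore
\[
C^K=E^K[R^K]\qquad\text{and}\qquad(C')^{K_{a,V}}=E^K[V],
\]
and the claim is Lemma~\ref{lem:seq} for $E^K$ and $R^K$.
\end{proof}

\subsubsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
If $M$ and $N$ are closed terms of type $\sigma$, then
$\delta^c_\sigma(M,N)\le\delta^b_\sigma(M,N)$.
\end{theorem}

We first check that a typed term can always move unless it is an open value,
and that it cannot perform actions forever without reducing. Define its
\emph{rank} by
\[
\rk(x)=\rk(h)=2,\qquad\rk(y)=1,\qquad\rk(MN)=\rk(M)+\rk(N)+1,
\]
and let abstractions, boxes and choices have rank $0$. Each of the four shapes
of action has $\rk(p)<\rk(R)$. Since evaluation contexts are built from
applications, $C\act a C'$ implies $\rk(C')<\rk(C)$.

\begin{lemma}\label{lem:progress}
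Let $\Gamma$ be a tuple type and $\Gamma\vdash C:\gamma$. Then $C$ is an open
value, or $C$ reduces, or $C\act a C'$ for some action $a$ at $\Gamma$ and some
$C'$ with $\Gamma\cdot a\vdash C':\gamma$.
\end{lemma}
\begin{proof}
If $C$ is not an open value, then $C=E[R]$, where $R$ is $x$, $h$, a choice, or
an application $U'U$ of open values. To find $R$, descend through applications,
entering the argument if it is not an open value, and otherwise the function if
it is not one.

If $R$ is a choice, then $C$ reduces. If $R=U'U$, typing makes $U'$ a variable
or an abstraction. If $U'=\lambda y.M$, then $C$ reduces. If
$U'=\lambda\bang x.M$, then $U$ has a $\bang$-type. Either $U$ is a box, and $C$
reduces, or $U$ is a variable $y$; in that case we replace $E$ by
$E[U'[\cdot]]$ and $R$ by $y$.

In all the cases left, $R$ is $x$, $h$, $y\,U$, or a variable $y$ of
$\bang$-type. Lemma~\ref{lem:typing}(2) provides a splitting
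$\Gamma=\Phi,\Delta,\Theta$ with $\Phi,\Delta\vdash R:\tau$, and so an action
$a$ with $C\act a E[p]$. Since $\Phi,p:\tau\vdash p:\tau$ for both kinds of
pattern, the same lemma gives $\Gamma\cdot a\vdash E[p]:\gamma$.
\end{proof}

\begin{definition}
A \emph{mixture} at $\Gamma$ is a finite sum $\sum_i c_i\PR_{T_i}$, where the
$T_i$ are traces at $\Gamma$, $c_i\ge0$ and $\sum_i c_i\le1$.
\end{definition}

The constants $0$ and $1$ are mixtures, and so is an average of mixtures. If
$f=\sum_i c_i\PR_{T_i}$ is a mixture at $\Gamma\cdot a$, then
$\pre a f=\sum_i c_i\PR_{a\cdot T_i}$ is a mixture at $\Gamma$.

\begin{lemma}[Sandwich]\label{lem:sandwich}
Let $\Gamma$ be a tuple type, $\Gamma\vdash C:\gamma$ and $n\in\mathbb N$.
There is a mixture $f$ at $\Gamma$ such that
\[
o_n(C)\le f\le o(C).
\]
\end{lemma}
\begin{proof}
We use lexicographic induction on $(n,\rk(C))$, for all $\Gamma$ at once. If
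$n=0$, take $f=0$. If $C$ is an open value, then $o(C)=1$; take $f=1$.
Otherwise Lemma~\ref{lem:progress} leaves two cases.
\begin{itemize}
\item $C\to C_1,\dots,C_r$. The $C_i$ are typed in $\Gamma$ by
  Lemma~\ref{lem:typing}(3), so there are mixtures $f_i$ with
  $o_{n-1}(C_i)\le f_i\le o(C_i)$. By Lemma~\ref{lem:step}(1), we can take
  $f=\frac1r\sum_i f_i$.
\item $C\act a C'$, with $C'$ typed in $\Gamma\cdot a$. As $\rk(C')<\rk(C)$,
  there is a mixture $f'$ with $o_n(C')\le f'\le o(C')$. Take $f=\pre a f'$. By
  Lemma~\ref{lem:step}(2) and monotonicity,
  \[
  o_n(C)\le\pre a\,o_n(C')\le\pre a f'\le\pre a\,o(C')=o(C).\qedhere
  \]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $C$ be a context for $\sigma$. Given $n$, let $f=\sum_i c_i\PR_{T_i}$ be
the mixture at $h:\sigma$ provided by Lemma~\ref{lem:sandwich}. Use its lower
bound at $K_M$, its upper bound at $K_N$, and Proposition~\ref{prop:traces}:
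\[
\Obs_n(C[M])-\Obs(C[N])\le f(K_M)-f(K_N)
=\sum_i c_i\bigl(\PR_{T_i}(M)-\PR_{T_i}(N)\bigr)\le\delta^b_\sigma(M,N).
\]
Let $n\to\infty$, and then exchange $M$ and $N$.
\end{proof}

\subsubsection{Completeness}

For the converse, we read the rule $R\rw p$ as the instruction ``let $p$ be
$R$''.

\begin{theorem}[Full Abstraction]\label{thm:fa}
The distances $\delta^c_\sigma$ and $\delta^b_\sigma$ are equal at every type
$\sigma$.
\end{theorem}
\begin{proof}
For each trace $T$ at a tuple type $\Gamma$, we build a term $C_T$, typed in
$\Gamma$, with $o(C_T)=\PR_T$. If $v_1:\tau_1,\dots,v_m:\tau_m$ is the linear
part of $\Gamma$, and $a$ is the action $R\rw p$, put
\[
C_\top=\lambda z.\,z\,v_1\cdots v_m,\qquad
C_{a\cdot T}=(\lambda p.C_T)\,R .
\]
The first term has type $(\tau_1\lin\cdots\lin\tau_m\lin\alpha)\lin\alpha$. It
is an open value, so $o(C_\top)=1$. For the second, induction gives
$\Phi,\Theta,p:\tau\vdash C_T:\gamma$ for some $\gamma$. Then
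$\Phi,\Theta\vdash\lambda p.C_T:\tau\lin\gamma$, and so
$\Gamma\vdash C_{a\cdot T}:\gamma$. Moreover,
\[
C_{a\cdot T}\act a(\lambda p.C_T)\,p\to C_T,
\]
and Lemma~\ref{lem:step} yields
$o(C_{a\cdot T})=\pre a\,o(C_T)=\pre a\PR_T=\PR_{a\cdot T}$.

When $\Gamma$ is $h:\sigma$, the term $C_T$ is a context, and
$\Obs(C_T[M])=\PR_T(M)$ for every $M$. Proposition~\ref{prop:traces} thus gives
$\delta^b_\sigma\le\delta^c_\sigma$, and Theorem~\ref{thm:sound} gives the
reverse inequality.
\end{proof}

\begin{example}
Let $\Omega$ be a divergent term of type $\tau\lin\tau$. As in~\cite{CDL17},
compare $M=\bang\Omega$ with $N=\bang(\Omega\oplus I)$ at type
$\sigma=\bang(\tau\lin\tau)$. Typing forces the first three actions of a trace
to be $\Start$, $\Unbox$ and $\Copy$. Traces of length at most two succeed with
probability $1$ on both terms. Longer ones succeed with probability $0$ on $M$
and at most $\frac12$ on $N$, with equality at length three. Hence
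$\delta^c_\sigma(M,N)=\frac12$, although contexts may copy both terms freely.
\end{example}

\section{The Proof, in Perspective}

It may help to see why each part of the soundness proof in
\cite[Section~5.5.1]{CDL17} is no longer needed.
\begin{itemize}
\item That proof defines a limit semantics on pairs of a context and a
  distribution. To compare it with $\sem\cdot$, it uses a continuity argument,
  a decomposition into point masses, and the extraction of smaller derivations
  over finite subdistributions (Lemmas~4--10 and Propositions~3--4 there). Here
  contexts are only unfolded to finite depth. The distribution $\sem{R^K}$ may
  have infinite support, but it is never truncated, since the same mixture $f'$
  serves for all its values.
\item That proof follows two programs together, and so lifts bisimulations
  twice (Lemmas~11--12 and Propositions~5--7 there). Our mixture does not
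  depend on the program. The two programs first meet in the last display of the
  proof of Theorem~\ref{thm:sound}.
\item The state $\hat s(M)$ evaluates $M$ at once, whereas a context may
  evaluate its hole late or never. Proposition~2 of~\cite{CDL17}, stated there
  without proof, bridges this difference. Here it is covered by $\Start$, which
  is treated like any other action.
\end{itemize}

Because the mixture is the same for all programs, the argument also applies to
comparisons other than the distance.

\begin{corollary}
Let $M_1,\dots,M_k$ be closed terms of type $\sigma$, let $b_1,\dots,b_k$ be
real numbers, and let $b\ge0$. Then $\sum_j b_j\Obs(C[M_j])\le b$ for all
contexts $C$ if and only if $\sum_j b_j\PR_T(M_j)\le b$ for all traces $T$ at
$h:\sigma$.
\end{corollary}
\begin{proof}
From contexts to traces, take $C=C_T$. Conversely, the inequality passes from
traces to mixtures because $b\ge0$. By Lemma~\ref{lem:sandwich}, $o(C)$ is a
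pointwise limit of mixtures.
\end{proof}

Special cases are the contextual preorder, and bounds of the form
$\Obs(C[M])\le c\,\Obs(C[N])+\varepsilon$.

\section{Related Work}\label{sect:related}

The calculus, the tuples, the two distances and Theorem~\ref{thm:fa} are due to
Crubill\'e and Dal Lago~\cite{CDL17}, who had earlier treated the affine
case~\cite{CDL15}. Several of our steps also come from~\cite{CDL17}. These are
the trace characterization, the plan of proving completeness by programming
each trace, and the observation that the next action depends only on the
context. The cases of Lemma~\ref{lem:progress} follow their one-step rules,
Lemma~\ref{lem:seq} plays the role of their Lemma~9, and they too note that
idle actions cannot go on forever. What we contribute is the sandwich by finite
mixtures, together with the uniform form of actions that keeps its proof short.
We have not found this argument in the literature.

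The underlying techniques are older. Induction on the length of a computation
is how Milner proved the context lemma~\cite{Milner}, and computing uniformly
in the content of a hole is central to the work of Mason and
Talcott~\cite{MT}. Curzi and Pagani~\cite{CP} prove a probabilistic context
lemma by induction on a step bound and the size of the context, a measure
similar to ours. Deng and Zhang~\cite{DZ} give transitions to contexts as well
as to programs, and use them to identify linear contextual equivalence with
trace equivalence.

Comparing finite approximants of one program with the whole behaviour of
another is also familiar. It appears, for instance, in the work of Sangiorgi
and Vignudelli on probabilistic environmental bisimulation~\cite{SV}. Finally,
Dal Lago and Gavazzo~\cite{DLG} prove full abstraction for traces over tuples
in a calculus with copying and algebraic effects. Their theorem concerns
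equivalence rather than distance, and covers effects that we do not consider.

\section{Conclusions}

A context of $\LB$ tests a program as a limit of finite mixtures of traces
does, and each trace is itself realized by a context. Metric full abstraction
follows directly from these two facts. We have not revisited the other results
of~\cite{CDL17}, on trivialization, on up-to techniques, and on the
call-by-name and call-by-value calculi. Our argument relies on the next action
being independent of the tuple. In a calculus with primitive case analysis this
fails, and one would expect decision trees to take the place of traces.

\end{document}
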